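\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}_c^+}
\newcommand{\tH}{\widetilde H}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fractional Hardy--Sobolev--Maz'ya inequalities]
{Fractional Hardy--Sobolev--Maz'ya inequalities with optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 26D10; Secondary 46E35, 31B15}

\keywords{fractional Hardy--Sobolev--Maz'ya inequality, fractional Hardy
inequality, Riesz potential, Lorentz space, convex domain}

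\sloppy

\begin{abstract}
We show that for $1<ps<N$ the deficit in the sharp fractional Hardy inequality
on an arbitrary domain controls the $W^{s,p}(\R^N)$ seminorm of a pointwise
majorant of the function. This identifies all monotone remainder terms that are
admissible uniformly in the domain, and gives the exact order in $s$ of the best
Hardy--Sobolev--Maz'ya constant. For $ps\geq N$ we obtain Trudinger and Morrey
remainders. For $ps\leq 1$ and $p\geq2$ we prove the inequality for the full
seminorm on all convex domains, which also determines their sharp Hardy constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^N$ be open, $1<p<\infty$, $0<s<1$, and write
\[
E_\Omega[u]=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy .
\]
The fractional Hardy inequality of Loss and Sloane \cite{LS} says that for $ps>1$
the deficit
\[
H_\Omega[u]=E_\Omega[u]-\mathcal D_{N,p,s}\int_\Omega\frac{|u(x)|^p}{m_{ps}(x)^{ps}}\,dx
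\]
is non-negative on $C_c^\infty(\Omega)$. Here $\mathcal D_{N,p,s}$ is the sharp
constant of the half-space \cite{BD,FS2}, and $m_{ps}$ is a pseudodistance, not
larger than $\dist(\cdot,\Omega^c)$ when $\Omega$ is convex; see \eqref{eq:defs}.
For $p\geq2$ and $1<ps<N$, Dyda and Frank \cite{DF} proved the fractional
Hardy--Sobolev--Maz'ya (HSM) inequality
\begin{equation}\label{eq:DF}
H_\Omega[u]\geq\sigma_{N,p,s}\,\|u\|_q^p,\qquad q=\frac{Np}{N-ps},
\end{equation}
with $\sigma_{N,p,s}>0$ independent of $\Omega$. The half-space with $p=2$ had
been treated by Sloane \cite{Sl}, and Dyda and Kijaczko \cite{DK} later extended
\eqref{eq:DF} to $1<p<2$.

Our main result is that the deficit controls much more than an $L^q$ norm. It
controls the whole Sobolev energy of a function lying above $|u|$.

\begin{thm}\label{thm:main}
Let $N\geq2$ and $1<p<\infty$. There is a constant $c_{N,p}>0$ with the following
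property. If $0<s<1$, $1<ps<N$, $\Omega\subsetneq\R^N$ is open and
$u\in C_c^\infty(\Omega)$, then there is a $U\in C_c^\infty(\R^N)$ such that
\begin{equation}\label{eq:main}
U\geq|u|\qquad\text{and}\qquad
H_\Omega[u]\geq c_{N,p}\,(ps-1)^{p-1}E_{\R^N}[U].
\end{equation}
\end{thm}

Call a functional $\Phi:C_c^\infty(\R^N)\to[0,\infty)$, not identically zero,
\emph{monotone} if $|u|\leq|v|$ implies $\Phi(u)\leq\Phi(v)$. Let $S(\Phi)$ be the
largest constant for which $E_{\R^N}\geq S(\Phi)\,\Phi$ on $C_c^\infty(\R^N)$. Let
$\sigma(\Phi)$ be the largest constant for which $H_\Omega\geq\sigma(\Phi)\,\Phi$ on
$C_c^\infty(\Omega)$ for every open $\Omega\subsetneq\R^N$.

\begin{cor}\label{cor:main}
Let $N\geq2$, $1<p<\infty$, $0<s<1$ and $1<ps<N$.
\begin{enumerate}
\item For every monotone $\Phi$,
\[
c_{N,p}\,(ps-1)^{p-1}S(\Phi)\leq\sigma(\Phi)\leq S(\Phi).
\]
In particular, \eqref{eq:DF} holds with $L^q$ replaced by the smaller Lorentz
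space $L^{q,p}$.
\item The best constant in \eqref{eq:DF} is bounded above and below by positive
multiples, depending only on $N$ and $p$, of
\[
\frac{(ps-1)^{p-1}(N-ps)^{p-1}}{1-s}\,.
\]
\end{enumerate}
\end{cor}

By (1), a monotone remainder can be added to the sharp Hardy inequality, uniformly
in $\Omega$, if and only if it satisfies a Sobolev inequality on $\R^N$. This covers
weighted inequalities, additional Hardy terms with an interior pole, and trace
inequalities for singular measures. By (2), the factor $(ps-1)^{p-1}$ in
\eqref{eq:main} has the optimal order. Since (2) is uniform as $s\to1$, it also
contains, by \cite{BBM}, the local HSM inequality for arbitrary domains and $1<p<N$.
That inequality is due to Frank and Loss \cite{FL} for $p\geq2$ and to Banerjee,
Kijaczko and Sahu \cite{BKS} for $p<2$.

Our two other theorems concern the values of $ps$ excluded in \eqref{eq:DF}. For
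local inequalities related to the next one, on special classes of domains, see
\cite{WY,FP}.

\begin{thm}\label{thm:large}
Let $N\geq2$, $1<p<\infty$, $0<s<1$ and $ps\geq N$. There are $c,C>0$, depending
only on $N,p,s$, such that the following holds for all open $\Omega\subsetneq\R^N$
and all $u\in C_c^\infty(\Omega)$. If $ps=N$, $|\Omega|<\infty$ and
$H_\Omega[u]\leq1$, then
\begin{equation}\label{eq:trud}
\int_\Omega\exp\big(c\,|u|^{p/(p-1)}\big)\,dx\leq C|\Omega| .
\end{equation}
If $ps>N$, then
\begin{equation}\label{eq:morrey}
H_\Omega[u]\geq c\,\sup_{x\neq y}\frac{|u(x)-u(y)|^p}{|x-y|^{ps-N}}\,.
\end{equation}
\end{thm}

For $ps\leq1$ the form $E_\Omega$ satisfies neither a Hardy nor a Sobolev inequality
on bounded Lipschitz domains; see \cite{Dy}. One has to pass to the full seminorm,
whose deficit is
\[
\tH_\Omega[u]=E_{\R^N}[u]-\Lambda_{N,p,s}\int_\Omega\frac{|u(x)|^p}{m_{ps}(x)^{ps}}\,dx .
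\]
Again $\Lambda_{N,p,s}$ is the sharp constant of the half-space, and on a half-space
$\tH_\Omega=H_\Omega$.

\begin{thm}\label{thm:convex}
Let $N\geq2$, $1<p<\infty$, $0<s<1$, $ps<N$ and $q=Np/(N-ps)$. Assume that $p\geq2$
or $ps\geq1$. Then there is a $c=c(N,p,s)>0$ such that
\begin{equation}\label{eq:convex}
\tH_\Omega[u]\geq c\,\|u\|_{q,p}^p
\end{equation}
for all open convex $\Omega\subsetneq\R^N$ and all $u\in C_c^\infty(\Omega)$. If
$\Omega$ is a half-space, then \eqref{eq:convex} holds also for $1<p<2$ and $ps<1$.
\end{thm}

For $p>2$ and $ps<1$ even the inequality $\tH_\Omega\geq0$ appears to be new. Bianchi,
Brasco and Zagati \cite{BBZ} showed that the best constant in the Hardy inequality
for $E_{\R^N}$ with weight $\dist(\cdot,\Omega^c)^{-ps}$ on a convex set is at most
$\Lambda_{N,p,s}$, with equality if $ps\geq1$ or $p=2$. They posed the remaining
cases as an open problem. Theorem~\ref{thm:convex} gives equality for all $p\geq2$.
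Some restriction on $p$ is necessary, as was found by Bianchi, Stefani and Zagati
\cite{BSZ}; see Remark~\ref{rem:fail}. We do not determine exactly which pairs with
$1<p<2$ and $ps<1$ are admissible for all convex domains.

With the $L^q$ norm on the right, \eqref{eq:convex} was proved for $p=2$ by Filippas,
Moschini and Tertikas \cite{FMT,FMT2} on the half-space and, for $s\geq1/2$, on a
class of convex domains. Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV} proved it on
the half-space for $p\geq2$. The half-space with $1<p<2$ and $ps<1$ was left open
in \cite{DK}.

Let us fix the notation. Throughout, $\alpha=ps$, $\gamma=(\alpha-1)/p$ and
$t^{\langle p-1\rangle}=|t|^{p-2}t$. With
$\mathcal A=\frac12\int_{\Sph^{N-1}}|\omega_N|^\alpha\,d\omega$ and
$d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\}$ we have
\begin{equation}\label{eq:defs}
\begin{gathered}
\mathcal D_{N,p,s}=2\mathcal A\int_0^1\frac{|1-r^\gamma|^p}{(1-r)^{1+\alpha}}\,dr,
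\qquad
\Lambda_{N,p,s}=\mathcal D_{N,p,s}+\frac{2\mathcal A}{\alpha},\\
\frac1{m_\alpha(x)^\alpha}=\frac1{2\mathcal A}\int_{\Sph^{N-1}}\frac{d\omega}{d_\omega(x)^\alpha}\,.
\end{gathered}
\end{equation}
For $N=1$ we have $\mathcal A=1$, and $m_\alpha$ is the distance $d$ to the
complement. We put $H_\R=\tH_\R=E_\R$. The decreasing rearrangement of $|u|$ is
$u^*$, and $\|u\|_{q,p}^p=\int_0^\infty t^{p/q}u^*(t)^p\,dt/t$. Functions are
real-valued and extended by zero. We write $\Lip(\Omega)$ for the non-negative
Lipschitz functions with compact support in $\Omega$. Replacing $u$ by $|u|$
increases neither deficit, so we work in this class.

Section~\ref{sec:general} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. As in \cite{FL,DF} we restrict $u$ to lines, but we use
different information on each line. The deficit controls how much $u$
\emph{decreases} as one moves away from the nearer boundary point. Iterating this
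one-sided bound over all scales, we dominate $u$ by a Riesz potential.
Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}. In
Section~\ref{sec:convex} we prove Theorem~\ref{thm:convex}, the main point being a
comparison of an interval with a half-line by an inversion.


\section{The inequality on an arbitrary domain}\label{sec:general}

In this section $N\geq2$, $\alpha>1$, and $C$ denotes constants that depend only on
$N$ and $p$. We write $M$ for the uncentered Hardy--Littlewood maximal operator and
$\mathcal I_sg(x)=\int_{\R^N}|x-y|^{s-N}g(y)\,dy$. The core of the proof is the
following pointwise bound, which does not require $\alpha<N$.

\begin{prop}\label{prop:riesz}
Let $\Omega\subsetneq\R^N$ be open and $u\in\Lip(\Omega)$. There is a bounded
measurable $g\geq0$, vanishing outside $\supp u$, such that
\[
u\leq\mathcal I_sg\quad\text{on }\R^N
\qquad\text{and}\qquad
\|g\|_p^p\leq C\,\frac{1-s}{(\alpha-1)^{p-1}}\,H_\Omega[u].
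\]
\end{prop}

\subsection{Reduction to lines}

For $\omega\in\Sph^{N-1}$ and $z\in\R^N$ let
$\Omega_{z,\omega}=\{t\in\R:z+t\omega\in\Omega\}$ and $u_{z,\omega}(t)=u(z+t\omega)$.
Polar coordinates and \eqref{eq:defs} give the averaging formula of Loss and Sloane
\cite[Lemma~2.4]{LS},
\begin{equation}\label{eq:LS}
H_\Omega[u]=\frac12\int_{\Sph^{N-1}}d\omega\int_{\omega^\perp}dz\;
H_{\Omega_{z,\omega}}[u_{z,\omega}] .
\end{equation}
It holds for every $0<s<1$, and also with $\tH$ in place of $H$.

For $f\in\Lip(\R)$ we introduce a one-sided variant of the maximal functions of
Calder\'on type studied in \cite{DS},
\[
\mathcal Gf(x)=\sup_{r>0}\,r^{-s}\Big(f(x)-\frac1r\int_r^{2r}f(x+t)\,dt\Big)_+ .
\]
If $J\subset\R$ is open, let $J_+$ be the set of those $x\in J$ whose component
$(a,b)$ satisfies $b-x\geq x-a$. Infinite values are allowed here, so that $\R_+$ in
this sense is all of $\R$.

\begin{lem}\label{lem:key}
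For every open $J\subset\R$ and $f\in\Lip(J)$,
\[
\int_{J_+}(\mathcal Gf)^p\,dx\leq C\,\frac{1-s}{(\alpha-1)^{p-1}}\,H_J[f].
\]
\end{lem}

We postpone the proof to Subsection~\ref{sec:key} and first derive the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:riesz}]
For $x\in\Omega$ let $\rho_\omega(x)=\inf\{t>0:x+t\omega\notin\Omega\}\in(0,\infty]$,
which is lower semicontinuous in $(x,\omega)$, and put
\[
\Gamma(x)=\{\omega\in\Sph^{N-1}:\rho_\omega(x)\geq\rho_{-\omega}(x)\}.
\]
For $x\notin\Omega$ put $\Gamma(x)=\Sph^{N-1}$. In both cases
$|\Gamma(x)|\geq|\Sph^{N-1}|/2$. Define
\begin{align*}
g_0(x)&=\frac1{|\Gamma(x)|}\int_{\Gamma(x)}(\mathcal Gu_{x,\omega})(0)\,d\omega,\\
P_kv(x)&=\frac1{|\Gamma(x)|}\int_{\Gamma(x)}2^{-k}\int_{2^k}^{2^{k+1}}v(x+t\omega)\,dt\,d\omega,
\qquad k\in\Z .
\end{align*}
The function $g_0$ vanishes where $u$ does, and it is bounded because $u$ is bounded
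and Lipschitz. For $x=z+t\omega\in\Omega$ the condition $\omega\in\Gamma(x)$ means
that $t\in(\Omega_{z,\omega})_+$. Hence Jensen's inequality, Lemma~\ref{lem:key} and
\eqref{eq:LS} give
\[
\|g_0\|_p^p\leq C\int_{\Sph^{N-1}}\!d\omega\int_{\omega^\perp}\!dz
\int_{(\Omega_{z,\omega})_+}\!(\mathcal Gu_{z,\omega})^p\,dt
\leq C\,\frac{1-s}{(\alpha-1)^{p-1}}\,H_\Omega[u].
\]

By the definition of $\mathcal G$ we have $u\leq P_ku+2^{ks}g_0$ everywhere, for every
$k$. The operators $P_k$ preserve order, so we may iterate. With
$P_{j,k}=P_jP_{j+1}\cdots P_k$ we obtain, for $j<n$,
\begin{equation}\label{eq:iter}
u\leq2^{js}g_0+\sum_{k=j}^{n-1}2^{(k+1)s}P_{j,k}\,g_0+P_{j,n}u .
\end{equation}
The kernel $P_k(x,\cdot)$ is a probability density, bounded by $C2^{-kN}$ and
supported in $\{|y-x|\leq2^{k+1}\}$. The kernel $P_{j,k}(x,\cdot)$ is an average of
the densities $P_k(x',\cdot)$ over points with $|x'-x|\leq2^{k+1}$. It is therefore
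bounded by the same number $C2^{-kN}$ and supported in $\{|y-x|\leq2^{k+2}\}$. In
particular $P_{j,n}u\leq C2^{-nN}\|u\|_1$. Letting $j\to-\infty$ and $n\to\infty$ in
\eqref{eq:iter} and using $N-s\geq1$, we find
\[
u(x)\leq C\sum_{k\in\Z}2^{k(s-N)}\int_{|y-x|\leq2^{k+2}}g_0(y)\,dy\leq C\,\mathcal I_sg_0(x).
\]
It remains to take $g=Cg_0$.
\end{proof}

\subsection{Construction of the majorant}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:riesz}, applied to $|u|$,
and the next lemma with $K=\supp u$. For fixed $s$, statements of this kind belong
to the theory of Wolff's inequality, see \cite[Chapter~4]{AH}. We give a direct
proof because we need the dependence on $s$.

\begin{lem}\label{lem:major}
Let $g\geq0$ be bounded and measurable with compact support, and let $K\subset\R^N$
be compact. There is a non-negative $U\in C_c^\infty(\R^N)$ with
$U\geq\mathcal I_sg$ on $K$ and $(1-s)E_{\R^N}[U]\leq C\|g\|_p^p$.
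\end{lem}

\begin{proof}
We may assume $\|g\|_p>0$. Let $a_k(x)$ be the mean of $g$ over the threefold dilate
of the dyadic cube of side $2^k$ that contains $x$. Then
$\mathcal I_sg\leq C\sum_k2^{ks}a_k$. Put $b_k=\sup_{j\geq k}a_j$ and
$G_k=b_k-b_{k+1}=(a_k-b_{k+1})_+$. The function $G_k$ has compact support, is
constant on dyadic cubes of side $2^k$, and
\[
0\leq G_k\leq a_k\leq\min\{\|g\|_\infty,2^{-kN}\|g\|_1\},\quad
a_k\leq\sum_{j\geq k}G_j,\quad \sum_{k\in\Z}G_k\leq CMg .
\]
Since $s>1/p$, it follows that $\mathcal I_sg\leq C_0\sum_k2^{ks}G_k$ with
$C_0=C_0(N,p)$, and this series converges uniformly. Fix
$\varphi\in C_c^\infty(\R^N)$ with $\varphi\geq\one_{[-1,1]^N}$ and let
$\varphi_k=2^{-kN}\varphi(2^{-k}\cdot)$. Then $\varphi_k*G_k\geq G_k$. Hence
\[
U_n=C_0\sum_{|k|\leq n}2^{ks}\varphi_k*G_k\in C_c^\infty(\R^N)
\]
satisfies $\mathcal I_sg\leq U_n+\varepsilon_n$ for some $0\leq\varepsilon_n\to0$.

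Let $\theta_k(h)=2^{ks}\min\{1,2^{-k}|h|\}$. For $\psi\in L^{p/(p-1)}(\R^N)$ and
$h,y\in\R^N$,
\[
2^{ks}\int|\varphi_k(x+h-y)-\varphi_k(x-y)|\,|\psi(x)|\,dx
\leq C\theta_k(h)\big(M\psi(y)+M\psi(y-h)\big).
\]
Indeed, for $|h|\leq2^k$ this follows from the mean value theorem, and otherwise we
estimate the two terms separately. By duality and the maximal theorem,
\[
\|U_n(\cdot+h)-U_n\|_p\leq C\Big\|\sum_k\theta_k(h)G_k\Big\|_p .
\]
Now $\int\theta_k(h)^p|h|^{-N-\alpha}\,dh\leq C/(1-s)$ for every $k$, so Minkowski's
inequality in the variable $h$ yields
\[
E_{\R^N}[U_n]\leq\frac C{1-s}\int\Big(\sum_kG_k\Big)^p\,dy\leq\frac C{1-s}\|g\|_p^p .
\]
We fix $\eta\in C_c^\infty(\R^N)$ with $\eta\geq\one_K$ and take
$U=U_n+\varepsilon_n\eta$ with $n$ large.
\end{proof}

\subsection{Proof of the one-dimensional estimate}\label{sec:key}

We first recall the ground state representation of Frank and Seiringer \cite{FS1}.
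Given $f\geq0$ and $w>0$, let $v=f/w$ and
\[
R(x,y)=|f(x)-f(y)|^p-\big(w(x)-w(y)\big)^{\langle p-1\rangle}
\Big(\frac{f(x)^p}{w(x)^{p-1}}-\frac{f(y)^p}{w(y)^{p-1}}\Big).
\]
For $a\geq0$ and $0\leq t\leq1$, the quantity $|a-t|^p-(1-t)^{p-1}(a^p-t)$ is at
least $c_pt^{p/2}|a-1|^p$ if $p\geq2$ \cite[Lemma~2.6]{FS1}, and at least
$c_pt(a^{p/2}-1)^2$ if $1<p<2$ \cite[Section~3]{DK}, where $c_p>0$. Taking
$t=w(y)/w(x)\leq1$ and $a=v(x)/v(y)$ we get
\begin{equation}\label{eq:R}
R(x,y)\geq c_p\min\{w(x),w(y)\}^p\cdot
\begin{cases}|v(x)-v(y)|^p,&p\geq2,\\ \big(v(x)^{p/2}-v(y)^{p/2}\big)^2,&p<2.\end{cases}
\end{equation}
In particular $R\geq0$. In this section we use only that fact and the following
observation:
\begin{equation}\label{eq:oneside}
R(x,y)\geq\big(f(x)-f(y)\big)_+^p\qquad\text{if }w(x)\leq w(y).
\end{equation}
Indeed, if $w(x)\leq w(y)$ and $f(x)>f(y)$, then the product subtracted in the
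definition of $R$ is non-positive.

Now let $w(x)=x^\gamma$, $f\in\Lip((0,\infty))$ and $0<L\leq\infty$. By
\cite[Lemma~2.4]{FS2},
\begin{equation}\label{eq:EL}
\lim_{\varepsilon\to0}\,2\int_{y>0,\,|y-x|>\varepsilon}
\frac{\big(1-(y/x)^\gamma\big)^{\langle p-1\rangle}}{|x-y|^{1+\alpha}}\,dy
=\frac{\mathcal D_{1,p,s}}{x^\alpha}
\end{equation}
locally uniformly in $x>0$. We integrate $R(x,y)|x-y|^{-1-\alpha}$ over
$\{(x,y)\in(0,L)^2:|x-y|>\varepsilon\}$, use the symmetry in $x$ and $y$, and let
$\varepsilon\to0$. By \eqref{eq:EL} and monotone convergence we obtain, as in
\cite[Lemma~4.3]{DF},
\begin{equation}\label{eq:gsr}
E_{(0,L)}[f]-\mathcal D_{1,p,s}\int_0^L\frac{f^p}{x^\alpha}\,dx
=\int_0^L\!\!\int_0^L\frac{R(x,y)}{|x-y|^{1+\alpha}}\,dx\,dy+\int_0^LW_Lf^p\,dx,
\end{equation}
where
\[
W_L(x)=2\int_L^\infty\frac{\big((y/x)^\gamma-1\big)^{p-1}}{(y-x)^{1+\alpha}}\,dy\geq0 .
\]
For later use we note that \eqref{eq:EL}, and \eqref{eq:gsr} with $L=\infty$ and
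$W_\infty=0$, are also valid for $\alpha\leq1$.

For an interval $I$ and $h>0$ we put
\[
E_I^+[f]=\iint_{x,y\in I,\ x<y}\frac{(f(x)-f(y))_+^p}{(y-x)^{1+\alpha}}\,dx\,dy,
\qquad\Delta_hf(x)=\big(f(x)-f(x+h)\big)_+ .
\]
Since $\gamma>0$, \eqref{eq:oneside} and \eqref{eq:gsr} imply
\begin{equation}\label{eq:gsrplus}
E_{(0,L)}[f]-\mathcal D_{1,p,s}\int_0^L\frac{f^p}{x^\alpha}\,dx
\geq2E^+_{(0,L)}[f]+\int_0^LW_Lf^p\,dx .
\end{equation}
On a bounded interval the favourable direction changes at the midpoint. The next
lemma takes care of this.

\begin{lem}\label{lem:interval}
Let $\chi(x)=\min\{1,(3-2x)_+\}$. For all $f\in\Lip((0,2))$,
\[
\frac{\|f\|_p^p}{1-s}+E_\R^+[\chi f]\leq\frac C{(\alpha-1)^{p-1}}\,H_{(0,2)}[f].
\]
\end{lem}

\begin{proof}
Let $0<h<1$. For $x\in(0,1)$ let $n=n(x)\geq0$ be the integer with
$x+nh\in[1-h,1)$. Then $n<1/h$ and
$f(x)\leq f(x+nh)+\sum_{0\leq j<n}\Delta_hf(x+jh)$. Since $n(x)$ takes at most $2/h$
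values, we get
\[
\|f\|_{L^p(0,1)}\leq(2/h)^{1/p}\|f\|_{L^p(1-h,1)}+h^{-1}\|\Delta_hf\|_{L^p(0,1-h)} .
\]
We raise this to the power $p$, multiply by $h^{p-1-\alpha}$ and integrate over
$h\in(0,1)$. The result is
\[
\frac1{1-s}\int_0^1f^p\,dx\leq C\int_0^1f(x)^p\int_{1-x}^1h^{p-2-\alpha}\,dh\,dx+CE^+_{(0,1)}[f].
\]
For $x,h\in(0,1)$ we have $(1+h/x)^\gamma-1\geq\gamma\ln(1+h)\geq\gamma h/2$, and
therefore
\[
W_1(x)\geq2(\gamma/2)^{p-1}\int_{1-x}^1h^{p-2-\alpha}\,dh .
\]
As $\gamma<1$, it follows that $(1-s)^{-1}\int_0^1f^p$ is at most $C\gamma^{1-p}$
times the left side of \eqref{eq:gsrplus} with $L=1$. Adding the same bound for
$f(2-\cdot)$, we obtain the asserted estimate of $\|f\|_p^p$.

Next we apply \eqref{eq:gsrplus} to $f$ with $L=3/2$ and to $f(2-\cdot)$ with $L=1/2$.
Since $r^\gamma\geq r$ on $(0,1)$, we have $\mathcal D_{1,p,s}\leq2/(p-\alpha)$, and so
\[
2E^+_{(0,3/2)}[f]\leq H_{(0,2)}[f]+\mathcal D_{1,p,s}\int_1^{3/2}\frac{f^p\,dx}{(2-x)^\alpha}
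\leq H_{(0,2)}[f]+\frac{C\|f\|_p^p}{1-s}.
\]
Finally, for $x<y$,
\[
\big(\chi f(x)-\chi f(y)\big)_+\leq\chi(y)\big(f(x)-f(y)\big)_++f(x)\min\{1,2(y-x)\},
\]
and the first term on the right vanishes unless $0<x<y<3/2$. Thus
$E_\R^+[\chi f]\leq CE^+_{(0,3/2)}[f]+C(1-s)^{-1}\|f\|_p^p$, and the lemma follows.
\end{proof}

We also need a maximal inequality with the correct factor $1-s$.

\begin{lem}\label{lem:max}
For all $F\in\Lip(\R)$ we have $\|\mathcal GF\|_p^p\leq C(1-s)E_\R^+[F]$.
\end{lem}

\begin{proof}
For $h>0$ let $F_h(x)=h^{-1}\int_0^hF(x+\tau)\,d\tau$ and
\[
A_h(x)=\frac1h\int_0^h\Delta_\tau F(x)\,d\tau,\qquad
B_h(x)=\frac1h\int_0^h\Delta_\tau F(x-\tau)\,d\tau .
\]
Then $F-F_h\leq A_h$, $-F_h'\leq h^{-1}\Delta_hF$ and $F_h(\cdot-h)-F\leq B_h$. Let
$h\leq r\leq t\leq2r$. Passing from $F(x)$ to $F(x+t)$ through $F_h(x)$ and
$F_h(x+t-h)$, we find
\[
F(x)-F(x+t)\leq A_h(x)+\frac1h\int_0^{2r}\Delta_hF(x+\tau)\,d\tau+B_h(x+t).
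\]
We average over $t\in(r,2r)$ and put $\Psi_h=A_h+2M\Delta_hF+2MB_h$. This gives
\[
\frac hr\Big(F(x)-\frac1r\int_r^{2r}F(x+t)\,dt\Big)_+\leq\Psi_h(x),\qquad0<h\leq r .
\]
We integrate the $p$-th power against $h^{-1-\alpha}\,dh$ over $(0,r)$ and take the
supremum over $r$, to obtain
\[
\mathcal GF(x)^p\leq p(1-s)\int_0^\infty\Psi_h(x)^p\,\frac{dh}{h^{1+\alpha}} .
\]
By the maximal theorem and Jensen's inequality,
\[
\|\Psi_h\|_p^p\leq C\|\Delta_hF\|_p^p+\frac Ch\int_0^h\|\Delta_\tau F\|_p^p\,d\tau .
\]
Since $E_\R^+[F]=\int_0^\infty\|\Delta_hF\|_p^p\,h^{-1-\alpha}\,dh$, Fubini's theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $0\leq F\leq f$ and $F(x)=f(x)$, then $\mathcal Gf(x)\leq\mathcal GF(x)$. Moreover,
$H_J[f]\geq\sum_IH_I[f\one_I]$, where $I$ runs through the components of $J$. So we
may assume that $J$ is an interval, and by translation and scaling there are four
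cases. If $J=\R$ or $J=(0,\infty)$, then $2E_\R^+[f]\leq H_J[f]$, trivially or by
\eqref{eq:gsrplus}, and we apply Lemma~\ref{lem:max} to $f$. If $J=(-\infty,0)$, then
$J_+$ is empty, and $H_J[f]\geq0$ by reflection. If $J=(0,2)$, then
$\mathcal Gf\leq\mathcal G(\chi f)$ on $J_+=(0,1]$, and we combine
Lemmas~\ref{lem:max} and~\ref{lem:interval}.
\end{proof}

\subsection{The size of the constant}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bound in (1) follows from Theorem~\ref{thm:main}, since
$E_{\R^N}[U]\geq S(\Phi)\Phi(U)\geq S(\Phi)\Phi(u)$. The upper bound holds because
$H_\Omega[u]\leq E_{\R^N}[u]$ for any ball $\Omega\supset\supp u$. The inequality
$\|U\|_{q,p}^p\leq C_{N,p,s}E_{\R^N}[U]$ can be found in \cite[Theorem~4.1]{FS1}.

The lower bound in (2) follows from (1) and the inequality of Maz'ya and
Shaposhnikova \cite[Theorem~1]{MS},
\[
\|U\|_q^p\leq C\,\frac{s(1-s)}{(N-\alpha)^{p-1}}\,E_{\R^N}[U].
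\]
For the upper bound we consider two cases.

\emph{Case 1:} $\alpha\geq3/2$. Let $g(y)=|y|^{-s}\one_{\{1<|y|<L\}}$ with
$\ln L=1/(N-\alpha)$. Then $\|g\|_p^p\leq C/(N-\alpha)$, and
$\mathcal I_sg\geq C^{-1}/(N-\alpha)$ on the closed unit ball. Lemma~\ref{lem:major}
provides a function $U$ with
$E_{\R^N}[U]/\|U\|_q^p\leq C(N-\alpha)^{p-1}/(1-s)$. This suffices, as $\alpha-1\geq1/2$.

\emph{Case 2:} $\alpha<3/2$. Let $B$ be the unit ball, $d(x)=1-|x|$ and
$u=d^{2\gamma}$. Note that $2\gamma<1$. If $d(x)\leq d(y)$ and $t=|x-y|/d(x)$, then
\[
0\leq u(y)-u(x)\leq d(x)^{2\gamma}\big((1+t)^{2\gamma}-1\big)
\leq2\gamma\,d(x)^{2\gamma}(1+t)^{2\gamma}\ln(1+t).
\]
Consequently
\[
E_B[u]\leq C\gamma^p\int_Bd^{\alpha-2}\,dx\int_0^\infty
\frac{(1+t)^{2\alpha-2}\ln^p(1+t)}{t^{1+\alpha}}\,dt\leq C\,\frac{(\alpha-1)^{p-1}}{1-s}.
\]
The function $(u-1/4)_+\in\Lip(B)$ obeys the same bound and is at least $1/4$ for
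$|x|\leq1/2$. Mollifying it, we find $\sigma_{N,p,s}\leq C(\alpha-1)^{p-1}/(1-s)$.
This suffices, as $N-\alpha\geq1/2$.
\end{proof}


\section{The inequality for $ps\geq N$}\label{sec:large}

From now on constants may also depend on $s$. The H\"older seminorm
$[u]_\nu=\sup_{x\neq y}|u(x)-u(y)|/|x-y|^\nu$ is not monotone, so \eqref{eq:morrey}
does not follow from Proposition~\ref{prop:riesz}. We deduce it from the next lemma.

\begin{lem}\label{lem:morrey}
Let $\alpha>1$ and $0<\nu<\gamma$. There is a $c=c(p,s,\nu)>0$ such that
$H_J[f]\geq c$ for all open $J\subset\R$ and all $f\in\Lip(J)$ with $[f]_\nu\leq1$
and $f(0)-f(1)\geq1/2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\alpha=N$. By \cite[Theorem~2]{Ad} there are $c,C>0$ such that
$\int_\Omega\exp(c|\mathcal I_sg|^{p/(p-1)})\,dx\leq C|\Omega|$ whenever $g$ vanishes
outside $\Omega$ and $\|g\|_p\leq1$. Together with Proposition~\ref{prop:riesz} this
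gives \eqref{eq:trud}.

Let $\alpha>N$ and $\nu=s-N/p$. Then $0<\nu<\gamma$, because $N\geq2$. The
intermediate value theorem gives $[u]_\nu\leq2[\,|u|\,]_\nu$, so we may assume that
$0\neq u\in\Lip(\Omega)$. Both sides of \eqref{eq:morrey} scale in the same way. We
may therefore also assume that $[u]_\nu=1$ and $u(0)-u(\omega_0)\geq3/4$ for some
unit vector $\omega_0$. Let $\varepsilon=8^{-1/\nu}/2$. If $|x|<\varepsilon$ and
$|\omega-\omega_0|<\varepsilon$, then $u(x)-u(x+\omega)\geq1/2$. By
Lemma~\ref{lem:morrey}, the integrand in \eqref{eq:LS} is at least $c$ for
$|\omega-\omega_0|<\varepsilon$ and $|z|<\varepsilon$. It is non-negative elsewhere,
and \eqref{eq:morrey} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:morrey}]
Suppose that $J_n$ and $f_n$ satisfy the assumptions and $H_{J_n}[f_n]\to0$. These
properties persist if we replace $J_n$ by its component containing $0$ and set
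$f_n=0$ outside that component. So let $J_n$ be an interval and
$d_n=\dist(\cdot,J_n^c)$. Then $f_n\leq d_n^\nu$. The norms $\|f_n\|_p$ are bounded
away from zero, since $f_n(0)\geq1/2$ and $[f_n]_\nu\leq1$. For bounded $J_n$,
Lemma~\ref{lem:interval} and scaling give
$\|f_n\|_p^p\leq C|J_n|^\alpha H_{J_n}[f_n]$. Hence $|J_n|\to\infty$.

If $x,y\in J_n$ have the same nearest finite endpoint, let $R_n(x,y)$ be the function
$R$ formed with $f_n$ and $w=d_n^\gamma$. Otherwise let
$R_n(x,y)=|f_n(x)-f_n(y)|^p$. We apply \eqref{eq:gsr} to $J_n$ if it is a half-line,
and to each of its halves if it is bounded. In all cases
\begin{equation}\label{eq:Rn}
\iint_{J_n\times J_n}\frac{R_n(x,y)}{|x-y|^{1+\alpha}}\,dx\,dy\leq H_{J_n}[f_n]\to0 .
\end{equation}
Let $\delta_n=d_n(0)$. After passing to a subsequence we are in one of two cases.

\emph{Case 1:} $\delta_n$ is bounded. Along a further subsequence, $J_n$ converges to
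a half-line $J$ and $f_n\to f$ locally uniformly, where $f(0)\geq1/2$ and
$0\leq f\leq d^\nu$ with $d=\dist(\cdot,J^c)$. By \eqref{eq:Rn}, \eqref{eq:R} and
Fatou's lemma, $f/d^\gamma$ is constant on $J$. The constant is positive, and this
contradicts $f\leq d^\nu$ because $\nu<\gamma$.

\emph{Case 2:} $\delta_n\to\infty$, the value $\delta_n=\infty$ being allowed. Along a
further subsequence, $f_n-f_n(0)\to F$ locally uniformly, where $F(0)-F(1)\geq1/2$.
Fix $x,y\in\R$. The difference $|f_n(x)-f_n(y)|^p-R_n(x,y)$ is either zero or equal to
\[
(1-t_n)^{\langle p-1\rangle}\big(f_n(x)^p-t_n^{1-p}f_n(y)^p\big),
\qquad t_n=\Big(\frac{d_n(y)}{d_n(x)}\Big)^\gamma=1+O(\delta_n^{-1}).
\]
Since $f_n(x),f_n(y)=O(\delta_n^\nu)$ and $f_n(x)-f_n(y)=O(1)$, this expression is
$O\big(\delta_n^{1-p}(\delta_n^{\nu(p-1)}+\delta_n^{\nu p-1})\big)$, which tends to zero
as $\nu<1$. Thus $R_n(x,y)\to|F(x)-F(y)|^p$. By \eqref{eq:Rn} and Fatou's lemma $F$ is
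constant, which is again a contradiction.
\end{proof}


\section{The inequality on a convex domain}\label{sec:convex}

The non-empty sections $\Omega_{z,\omega}$ of a convex set are intervals. Computing
the contribution of the complement to $E_\R$, we see that $\tH_I=H_I$ for unbounded
intervals $I$, while
\begin{equation}\label{eq:tH}
\tH_{(0,2)}[f]=H_{(0,2)}[f]+\frac2\alpha\int_0^2\frac{f^p}{(2-d)^\alpha}\,dx .
\end{equation}
By \eqref{eq:LS}, $\tH_\Omega\geq H_\Omega$. So for $\alpha>1$,
Theorem~\ref{thm:convex} follows from Corollary~\ref{cor:main}.

In the rest of the paper we fix $0<\alpha\leq1$ and write $\beta=-\gamma=(1-\alpha)/p$.
On an open interval $I$ let $w=d^{-\beta}$, with $w=1$ if $I=\R$. For
$0\leq f\in C_c(I)$ and $v=f/w$ we put
\[
K_{I,p}[f]=\iint_{I\times I}\min\{w(x),w(y)\}^p\,\frac{|v(x)-v(y)|^p}{|x-y|^{1+\alpha}}\,dx\,dy
+|I|^{-\alpha}\int_{I'}f^p\,dx .
\]
Here $I'=\{x\in I:|I|/8\leq d(x)\leq3|I|/8\}$, and the last term is omitted if $I$ is
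unbounded. The functional $K_{I,2}$ is defined with the same $\alpha$ and with $p$
replaced by $2$, also in $\beta$. The proof has two ingredients.

\begin{lem}\label{lem:hardy}
Let $f\in\Lip(I)$. If $p\geq2$, then $\tH_I[f]\geq cK_{I,p}[f]$. If $1<p<2$, and if
$\alpha=1$ or $I$ is unbounded, then $\tH_I[f]\geq cK_{I,2}[f^{p/2}]$. The constant
$c>0$ depends only on $p$ and $\alpha$.
\end{lem}

\begin{prop}\label{prop:lorentz}
Let $N\geq2$, $p\geq2$ and $q=Np/(N-\alpha)$. For every open convex $\Omega$, every
$0\leq u\in C_c(\Omega)$ and every orthonormal basis $\omega_1,\ldots,\omega_N$,
\[
\|u\|_{q,p}^p\leq C_{N,p,\alpha}\sum_{j=1}^N\int_{\omega_j^\perp}
K_{\Omega_{z,\omega_j},p}[u_{z,\omega_j}]\,dz .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For $p\geq2$ we combine the two statements, average over all orthonormal bases and
use \eqref{eq:LS} for $\tH$. For $p<2$ we do the same, but apply
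Proposition~\ref{prop:lorentz} with exponent $2$ to $u^{p/2}$. Here we use that
$\|u^{p/2}\|_{2N/(N-\alpha),2}^2=\|u\|_{q,p}^p$, and that all non-empty sections of a
half-space are unbounded.
\end{proof}

\subsection{The Hardy inequality on an interval}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
In view of \eqref{eq:R} it is enough to show that
\begin{equation}\label{eq:aim}
\tH_I[f]\geq\iint_{I\times I}\frac{R(x,y)}{|x-y|^{1+\alpha}}\,dx\,dy+c\,|I|^{-\alpha}\int_{I'}f^p\,dx .
\end{equation}
For $I=\R$ this is trivial, and for a half-line it is \eqref{eq:gsr}. So let
$I=(0,2)$. If $\alpha=1$, then $w=1$ and $\mathcal D_{1,p,s}=0$, and \eqref{eq:aim}
follows from \eqref{eq:tH}.

There remains the case $\alpha<1$, $p\geq2$. Extend $w$ by zero outside $I$. By the
definition of $R$ and symmetry,
\[
E_\R[f]=\iint_{I\times I}\frac{R(x,y)}{|x-y|^{1+\alpha}}\,dx\,dy+\int_IVf^p\,dx,
\]
where
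\[
V(x)=2\int_\R\frac{\big(1-w(y)/w(x)\big)^{\langle p-1\rangle}}{|x-y|^{1+\alpha}}\,dy .
\]
All integrals converge absolutely, because $w$ is locally Lipschitz in $I$,
$p-1>\alpha$ and $\beta(p-1)<1$. By symmetry it suffices to bound $V(x)$ for $0<x<1$.

If we replace $w$ by $y^{-\beta}\one_{(0,\infty)}(y)$ in the definition of $V$, we get
$\Lambda_{1,p,s}x^{-\alpha}$, by \eqref{eq:EL}. The two weights agree on $(-\infty,1]$.
Let $\psi(t)=1-(1-t)^{\langle p-1\rangle}$, a strictly increasing function with
$\psi(0)=0$. Then
\begin{align*}
\frac12\Big(V(x)-\frac{\Lambda_{1,p,s}}{x^\alpha}\Big)
&=\int_1^\infty\frac{\psi\big((x/y)^\beta\big)}{(y-x)^{1+\alpha}}\,dy
-\int_1^2\frac{\psi\big((x/(2-y))^\beta\big)}{(y-x)^{1+\alpha}}\,dy\\
&=\int_0^1\bigg(\frac{z^{-p\beta}\,\psi\big((xz)^\beta\big)}{(1-xz)^{1+\alpha}}
-\frac{\psi\big((x/z)^\beta\big)}{(2-x-z)^{1+\alpha}}\bigg)\,dz .
\end{align*}
Here we substituted $y=1/z$ in the first integral and $y=2-z$ in the second, and used
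$\alpha-1=-p\beta$. We claim that
\begin{equation}\label{eq:psi}
\zeta^{-p}\,\psi(\xi\zeta)\geq\psi(\xi/\zeta)\qquad\text{for }0\leq\xi\leq1,\ 0<\zeta\leq1 .
\end{equation}
Both sides vanish at $\xi=0$. Their derivatives with respect to $\xi$ are
\[
(p-1)\zeta^{1-p}(1-\xi\zeta)^{p-2}\qquad\text{and}\qquad(p-1)\zeta^{1-p}|\zeta-\xi|^{p-2}.
\]
Since $|\zeta-\xi|\leq1-\xi\zeta$ and $p\geq2$, the claim follows. Using \eqref{eq:psi}
with $\xi=x^\beta$ and $\zeta=z^\beta$, we arrive at
\[
V(x)-\frac{\Lambda_{1,p,s}}{x^\alpha}\geq2\int_0^1\psi\big((x/z)^\beta\big)
\Big(\frac1{(1-xz)^{1+\alpha}}-\frac1{(2-x-z)^{1+\alpha}}\Big)\,dz .
\]
Now $(2-x-z)-(1-xz)=(1-x)(1-z)>0$. Hence the integrand is positive, and it is bounded
away from zero for $1/4\leq x\leq3/4$ and $0<z\leq1/2$. This proves \eqref{eq:aim}.
\end{proof}

\subsection{From lines to the Lorentz norm}

Since $N\geq2$, we have $q\beta=N(1-\alpha)/(N-\alpha)<1$. We fix a number $b$ with
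$q<b<\infty$ and $b\beta<1$.

\begin{lem}\label{lem:level}
Let $I$ be an open interval, $0\leq f\in C_c(I)$, $\eta\geq0$ and $T>0$. If
$|\{f>\eta\}|\leq T$, then
\[
\int_If^b\,dx\leq C\int_I\min\{f,\eta\}^b\,dx+C\,T^{1-b\beta}K_{I,p}[f]^{b/p}.
\]
\end{lem}

\begin{proof}
The fractional Sobolev embedding on an interval \cite[Theorems~6.7 and~6.10]{DPV},
Jensen's inequality and scaling give, for every bounded interval $Q$,
\begin{equation}\label{eq:SP}
\|v-v_Q\|_{L^b(Q)}\leq C|Q|^{1/b-\beta}E_Q[v]^{1/p},
\end{equation}
where $v_Q$ is the mean of $v$ over $Q$.

Let $L>0$, and if $I$ is bounded assume that $|I|/(2L)$ is an integer. We partition
$I$ into intervals $Q$ of length $L$, and denote by $K_Q$ the part of the double
integral in $K_{I,p}[f]$ that comes from $Q\times Q$. We claim that for each $Q$ there
is a number $a$ with
\begin{equation}\label{eq:approx}
\|f-aw\|_{L^b(Q)}\leq CL^{1/b-\beta}K_Q^{1/p}.
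\end{equation}
If $Q$ does not touch $\partial I$, then $\sup_Qw\leq2\inf_Qw$, and \eqref{eq:approx}
follows from \eqref{eq:SP}. Otherwise we may assume that $Q=(0,L)$ and
$w(x)=x^{-\beta}$ on $Q$. For $Q_k=(2^{-k-2}L,2^{-k}L)$, $k\geq0$, \eqref{eq:SP} gives
$\|v-v_{Q_k}\|_{L^b(Q_k)}\leq C|Q_k|^{1/b}K_Q^{1/p}$. Since
$|Q_k\cap Q_{k+1}|=|Q_k|/3$, it follows that $|v_{Q_k}-v_{Q_{k+1}}|\leq CK_Q^{1/p}$.
With $a=v_{Q_0}$ we therefore have
\[
\|f-aw\|_{L^b(Q_k)}\leq C(k+1)(2^{-k}L)^{1/b-\beta}K_Q^{1/p},
\]
and summation over $k$ proves \eqref{eq:approx}.

Since $b\beta<1$, every $Q$ satisfies $\|w\|_{L^b(Q)}\leq CL^{1/b}\inf_Qw$. Hence
$\|aw\|_{L^b(Q)}\leq CL^{1/b-1/p}\|aw\|_{L^p(A)}$ for every $A\subset Q$ with
$|A|\geq L/2$. Combining this with \eqref{eq:approx} and H\"older's inequality, we get
\begin{equation}\label{eq:local}
\|f\|_{L^b(Q)}\leq CL^{1/b-1/p}\|f\|_{L^p(A)}+CL^{1/b-\beta}K_Q^{1/p}.
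\end{equation}

If $|I|\geq4T$, we can choose $L\in[2T,4T]$ and $A=Q\cap\{f\leq\eta\}$. Then the first
term on the right of \eqref{eq:local} is at most $C\|\min\{f,\eta\}\|_{L^b(Q)}$. We
sum the $b$-th powers and use $\sum_QK_Q^{b/p}\leq K_{I,p}[f]^{b/p}$.

If $|I|<4T$, we choose $L=|I|/2<2T$ and $A=Q\cap I'$. Then both terms on the right of
\eqref{eq:local} are at most $CT^{1/b-\beta}K_{I,p}[f]^{1/p}$.
\end{proof}

The last step uses the Loomis--Whitney inequality \cite{LW}: a set whose $N$
projections onto the coordinate hyperplanes have measure at most $\tau$ has measure
at most $\tau^{N/(N-1)}$. The idea of combining it with rearrangements to reach
Lorentz norms comes from the theory of mixed norm spaces, see \cite{Fo,AK}.

\begin{proof}[Proof of Proposition~\ref{prop:lorentz}]
For $z\in\omega_j^\perp$ let $\kappa_j(z)=K_{\Omega_{z,\omega_j},p}[u_{z,\omega_j}]$, with
$\kappa_j(z)=0$ if the section is empty. We may assume that these functions are
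integrable. Let $\lambda\geq1$, to be chosen later; the constants $C$ below do not
depend on it. For $\tau>0$ put
\[
t=\tau^{N/(N-1)},\qquad\eta=u^*(2\lambda t),\qquad T=2\lambda t/\tau=2\lambda\tau^{1/(N-1)} .
\]
Let $Z_j$ be the set of $z\in\omega_j^\perp$ for which $\kappa_j(z)>\kappa_j^*(\tau)$ or
$|\{u_{z,\omega_j}>\eta\}|>T$. Since $|\{u>\eta\}|\leq2\lambda t$, we have
$|Z_j|\leq2\tau$. So the set $Z$ of points whose $j$-th projection lies in $Z_j$ for
every $j$ has measure at most $(2\tau)^{N/(N-1)}\leq4t$.

Every point outside $Z$ lies on a line $z+\R\omega_j$ with $z\notin Z_j$. Applying
Lemma~\ref{lem:level} on these lines, we obtain
\[
\int_{4t}^\infty(u^*)^b\leq\int_{Z^c}u^b\leq C\int_{\R^N}\min\{u,\eta\}^b
+CT^{1-b\beta}\sum_{j=1}^N\int_{\omega_j^\perp}\min\{\kappa_j,\kappa_j^*(\tau)\}^{b/p}.
\]
Since rearrangements are non-increasing,
\[
\int\min\{u,\eta\}^b\leq2\int_{\lambda t}^\infty(u^*)^b,\qquad
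\int\min\{\kappa_j,\kappa_j^*(\tau)\}^{b/p}\leq2\sum_{k\geq0}2^k\tau\,\kappa_j^*(2^k\tau)^{b/p}.
\]
Let $\Theta(t)=\big(\int_t^\infty(u^*)^b\big)^{p/b}$. As $p/b<1$, we conclude that
\begin{equation}\label{eq:Theta}
\Theta(4t)\leq C\,\Theta(\lambda t)+C\,T^{p/b-p\beta}\sum_{j=1}^N\sum_{k\geq0}(2^k\tau)^{p/b}\kappa_j^*(2^k\tau).
\end{equation}
Put $\delta=p/q-p/b>0$ and $X=\int_0^\infty t^\delta\Theta(t)\,dt/t$. This integral is
finite, because $\Theta$ is bounded and vanishes for large $t$. We have
$N\delta+p/b-p\beta=(N-1)(1-p/b)$, and hence
\[
t^\delta\,T^{p/b-p\beta}=(2\lambda)^{p/b-p\beta}\,\tau^{1-p/b}.
\]
We multiply \eqref{eq:Theta} by $t^\delta$ and integrate with respect to
$dt/t=\frac N{N-1}\,d\tau/\tau$. This gives
\[
4^{-\delta}X\leq C\lambda^{-\delta}X+C\lambda^{p/b-p\beta}\sum_{k\geq0}2^{-k(1-p/b)}\sum_{j=1}^N\|\kappa_j\|_1 .
\]
For $\lambda$ large enough the first term on the right can be absorbed. Finally,
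$\Theta(t)\geq t^{p/b}u^*(2t)^p$, so that $X\geq2^{-p/q}\|u\|_{q,p}^p$.
\end{proof}

\begin{rem}\label{rem:fail}
Theorem~\ref{thm:convex} cannot be extended to all $p>1$. The following argument is in
the spirit of \cite{BSZ}. For $\alpha<1$ and a bounded interval $I$,
\[
\tH_I[\one_I]=\frac{|I|^{1-\alpha}}{1-\alpha}\Big(\frac4\alpha-2^\alpha\Lambda_{1,p,s}\Big),
\]
and $\Lambda_{1,p,s}\to4/s$ as $p\to1$, see \cite[Section~2]{BSZ}. Fix $s$ and take $p$
close to $1$. By \eqref{eq:LS}, $\tH_\Omega[\one_\Omega]<0$ for every bounded convex
$\Omega$. Shrinking $\Omega$ slightly and mollifying the indicator function, we obtain
$u\in C_c^\infty(\Omega)$ with $\tH_\Omega[u]<0$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} has no analogue for $ps<1$, even on a half-space. In that range
$E_{\R^N}[U]\geq\mathcal D_{N,p,s}\int_{\{x_N>0\}}|U|^px_N^{-ps}\,dx$ for all
$U\in C_c^\infty(\R^N)$, see \cite{FS2}. A majorant with energy controlled by the
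deficit would thus improve the sharp Hardy constant.
\end{rem}


\end{document}
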